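\documentclass[a4paper,11pt]{amsart}
\usepackage[left=3.0cm,right=3.0cm,bottom=3.0cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assum}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bet}{\boldsymbol\eta}
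\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\jump}[1]{[\![#1]\!]}

\begin{document}
\title[A short proof of the two-phase transport theorem]{A short proof of the Reynolds transport theorem for two-phase flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
In a two-phase flow with phase change and slip, the velocity jumps at the interface and particle paths need not be unique. Bothe and K\"ohne defined co-moving volumes for such flows as attainable sets of a differential inclusion and proved a Reynolds transport theorem for them. We give a short proof of their theorem which needs no regularity of the transported boundary. The difference quotient splits into a bulk term and two integrals over thin layers, and each of the three converges by dominated convergence. The argument works in every dimension $n\ge2$, for phasewise continuous velocities, for $C^1$ interfaces, and for Lipschitz control volumes whose boundary meets the interface in a set of zero area.
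\end{abstract}
\maketitle

\section{Introduction}
\noindent
The Reynolds transport theorem \cite{Reynolds} (RTT for short) turns balance laws for moving bodies into differential equations. If a smooth velocity field $\bv$ carries a regular volume $G(t)$ with outer normal $\bn$, it states that\footnote{Throughout, $dS=d\mathcal H^{n-1}$, and ``a.e.'' on a hypersurface refers to this measure.}
\[
\frac{d}{dt}\int_{G(t)}\phi\,d\bx=\int_{G(t)}\partial_t\phi\,d\bx+\int_{\partial G(t)}\phi\,\bv\cdot\bn\,dS .
\]
The usual proof changes variables by means of the flow map; see, e.g., \cite{TheinWarnecke}. There are extensions to irregular evolving domains by Seguin and Fried \cite{SeguinFried}, to reachable sets of a class of differential inclusions by Lorenz \cite{Lorenz}, and to DiPerna--Lions flows by Soga \cite{Soga}.

In a sharp-interface model of two-phase flow, both $\bv$ and $\phi$ may jump across a moving hypersurface $\Sigma(t)$. Bothe \cite{Bothe} proved that particle paths remain unique under mass transfer without slip. Bothe and K\"ohne \cite{BK} showed that uniqueness can fail once slip is admitted as well. They therefore let $G(t)$ be the set attainable from $G_0$ under the convexified velocity field. Their main result \cite[Theorem~6.1]{BK} is the identity
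\begin{equation}\label{eq:RTT}
\Big[\frac{d}{dt}\int_{G(t)}\phi\,d\bx\Big]_{|t=t_0}
=\int_{G_0\setminus\Sigma_0}\partial_t\phi\,d\bx
+\int_{\partial G_0\setminus\Sigma_0}\phi\,\bv\cdot\bn\,dS
-\int_{G_0\cap\Sigma_0}\jump{\phi}\,V_\Sigma\,dS
\end{equation}
at the initial time $t_0$. Here $\Sigma_0=\Sigma(t_0)$, $V_\Sigma$ is the normal speed of the interface, and $G_0\subset\R^3$ is the closure of a bounded connected $C^2$-domain whose boundary is transversal to $\Sigma_0$.

The obstacle is that the part of $G(t)$ in one phase can form a cusp instantly. The proof in \cite{BK} removes a strip around the interface and refills it along the normals. It then verifies that the modified sets sweep out Lipschitz domains in space-time, and applies a single-phase RTT developed for such domains. Most of the work lies in this geometric verification. We know of no other proof.

The purpose of this paper is to prove \eqref{eq:RTT} without studying $\partial G(t)$ at all. The idea is as follows, with $t_0=0$. By a speed bound, $G(h)$ differs from $G_0$ only within distance $O(h)$ of $\partial G_0$. Magnify this layer by the factor $1/h$ at a point $\bp\in\partial G_0\setminus\Sigma_0$. Every path which arrives at $\bp+h\bxi$ at time $h$ has started at $\bp+h(\bxi-\bv(0,\bp))+o(h)$. In the limit, $G_0$ thus becomes the half-space $\bxi\cdot\bn<0$, and $G(h)$ becomes the half-space $\bxi\cdot\bn<\bv\cdot\bn$. The slab between them has signed thickness $\bv\cdot\bn$, which gives the flux term. At points of $\partial G_0\cap\Sigma_0$ this description may fail. These points form a null set, however, and the magnified integrands are bounded, so dominated convergence ignores them. The same magnification at $\Sigma_0$ gives the jump term.

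We comment on the scope of the result and on the origin of the ingredients.

(i) Theorem~\ref{thm:main} contains \cite[Theorem~6.1]{BK} and has weaker hypotheses. In particular, it admits polyhedral control volumes. Like the original, it concerns the initial time only.

(ii) Splitting the increment into a fixed-volume part and a swept layer is the classical geometric explanation of the RTT; cf.\ \cite{Flanders}. Magnifying a boundary layer in order to differentiate the measure of a set is the method of Khmaladze \cite{Khmaladze} and Khmaladze and Weil \cite{KhmaladzeWeil}, who use normal coordinates and a local Steiner formula. Lemma~\ref{lem:layer} is an elementary variant of their result in graph coordinates. For related first variations of volume see \cite{KiderlenRataj}.

(iii) The setting is that of \cite{BK}. The speed bound, the use of backward solutions to show that a point is attainable, and the time reversal also appear in the proof given there. What is new here is that these facts determine the magnified limit of $G(h)$ almost everywhere on $\partial G_0$, and that nothing more is needed. No result of \cite{BK} is used. Apart from standard real analysis, we rely only on the existence theorem for differential inclusions.

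Section~\ref{sec:setting} fixes the setting and defines co-moving sets. Section~\ref{sec:layers} contains the lemma on thin layers. Section~\ref{sec:RTT} proves the transport theorem in boundary form and deduces the divergence form.

\section{Sharp-Interface Setting and Co-Moving Sets}\label{sec:setting}
Let $n\ge2$, let $J\subset\R$ be an open interval, and let $\Omega\subset\R^n$ be open with $C^1$-boundary and outer normal $\bn_\Omega$. For each $t\in J$, let $\Omega$ be the disjoint union of the phases $\Omega^\pm(t)$ and the interface $\Sigma(t)$. For a family of sets $A(t)$ we write $\gr(A)=\{(t,\bx):t\in J,\ \bx\in A(t)\}$.

\begin{assum}[Two-phase kinematics]\label{ass}
\mbox{}
\begin{enumerate}
\item[(i)] $\M:=\gr(\Sigma)$ is a $C^1$-hypersurface, closed in $J\times\R^n$, whose unit normal $(\bn_\M^t,\bn_\M^\bx)$ satisfies $\bn_\M^\bx\ne0$. The sets $\gr(\Omega^\pm)$ are open and lie locally on opposite sides of $\M$.
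\item[(ii)] The velocities $\bv^\pm:\gr(\overline{\Omega^\pm})\to\R^n$ are continuous, satisfy $|\bv^\pm(t,\bx)|\le c(1+|\bx|)$ for some $c>0$, and $\bv^\pm\cdot\bn_\Omega=0$ on $\partial\Omega$.
\end{enumerate}
\end{assum}
\noindent
This is \cite[Assumption~5.1]{BK} with its growth bound, but without the second-order regularity of the interface and without the Lipschitz condition on $\bv^\pm$. The topological conditions in (i) spell out what it means there that moving closed hypersurfaces inside $\Omega$ divide $\Omega$ into two phases.

We let the normal of $\M$ point into $\gr(\Omega^+)$ and put
\[
\bn_\Sigma=\bn_\M^\bx/|\bn_\M^\bx|,\qquad V_\Sigma=-\bn_\M^t/|\bn_\M^\bx|,\qquad \jump{\phi}=\phi^+-\phi^- .
\]
The product $\jump{\phi}V_\Sigma$ in \eqref{eq:RTT} does not depend on the orientation, since reversing the normal changes the sign of both factors. By the implicit function theorem, $\M$ is locally a $C^1$-graph $z=\sigma(t,y)$ in suitable Cartesian coordinates $\bx=(y,z)\in\R^{n-1}\times\R$. The vector $(-V_\Sigma,\bn_\Sigma)$ is normal to $\M$ and points into $\gr(\Omega^+)$. Hence, for $\bp\in\Sigma(t)$ and $(\tau,\bxi)\in\R\times\R^n$,
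\begin{equation}\label{eq:side-Sigma}
\pm\big(\bxi\cdot\bn_\Sigma(t,\bp)-\tau V_\Sigma(t,\bp)\big)>0
\quad\Longrightarrow\quad
\bp+h\bxi\in\Omega^\pm(t+h\tau)\ \text{ for small }h>0 .
\end{equation}
Inside $J\times\Omega$ we have $\gr(\overline{\Omega^\pm})=\gr(\Omega^\pm)\cup\M$, and near a point of $J\times\partial\Omega$ only one phase is present. Thus the sets $\gr(\overline{\Omega^\pm})$ are closed in $J\times\R^n$ and intersect exactly in $\M$. Off $\M$ we drop the phase index.

\begin{definition}[Trajectories and co-moving sets, \cite{BK}]
On $J\times\overline\Omega$, let $\hat\bv=\{\bv\}$ off $\M$ and $\hat\bv=\operatorname{conv}\{\bv^+,\bv^-\}$ on $\M$. A \emph{trajectory} is a locally absolutely continuous curve $\gamma:J\to\overline\Omega$ with $\dot\gamma(t)\in\hat\bv(t,\gamma(t))$ for a.e.\ $t$. The \emph{co-moving set} emanating from $G_0\subset\overline\Omega$ at time $t_0\in J$ is
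\[
G(t)=\{\gamma(t):\gamma\text{ is a trajectory with }\gamma(t_0)\in G_0\},\qquad t\in J.
\]
\end{definition}

We use the following case of the standard existence theorem \cite[Theorem~5.2]{Deimling}. \emph{Let $D\subset\R^n$ be closed, and let $F$ be upper semicontinuous on $[t_1,t_2]\times D$ with nonempty compact convex values in $\R^n$ of norm at most $c(1+|\bx|)$. Suppose that each $F(t,\bx)$ contains a vector $\bw$ with $\dist(\bx+h\bw,D)=o(h)$ as $h\to0+$. Then $\dot\gamma\in F(t,\gamma)$ has an absolutely continuous solution $\gamma:[t_1,t_2]\to D$ for every initial value $\gamma(t_1)\in D$.} The consequences we need are well known; cf.\ \cite[\S7]{Filippov}.

\begin{lemma}[Basic properties of trajectories]\label{lem:traj}
Let Assumption~\ref{ass} hold.
\begin{enumerate}
\item[(a)] A trajectory passes through every point of $J\times\overline\Omega$.
\item[(b)] For a compact interval $I\subset J$ and a compact set $K\subset\overline\Omega$ there is $M$ such that every trajectory which meets $K$ during $I$ satisfies $|\dot\gamma|\le M$ a.e.\ on $I$.
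\item[(c)] If $G_0$ is compact, then so is $G(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\hat\bv$ is upper semicontinuous, because the fields $\bv^\pm$ are continuous on closed sets. Its values on $\partial\Omega$ are tangent to $\partial\Omega$. The existence theorem therefore applies with $D=\overline\Omega$, both to $\hat\bv$ and to $-\hat\bv(-t,\bx)$. Joining solutions on consecutive compact intervals gives (a). Gronwall's lemma gives (b).

For (c), let $\gamma_k$ be trajectories with $\gamma_k(t_0)\in G_0$. By (b) and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a locally Lipschitz curve $\gamma$ with $\gamma(t_0)\in G_0$. Let $\gamma$ be differentiable at $s$, and let $\varepsilon>0$. For large $k$, the closed convex set $\hat\bv(s,\gamma(s))+\overline B_\varepsilon(0)$ contains $\dot\gamma_k$ a.e.\ on a fixed interval around $s$. It then contains the difference quotients of $\gamma_k$ and of $\gamma$ on this interval, and hence $\dot\gamma(s)$. Letting $\varepsilon\to0$ shows that $\gamma$ is a trajectory.
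\end{proof}

\section{Integrals over Thin Layers}\label{sec:layers}
A closed set $S\subset\R^n$ is a \emph{Lipschitz hypersurface} if each of its points has a bounded open neighborhood $U$ in which $S$ coincides, in suitable Cartesian coordinates, with the graph $z=g(y)$ of a Lipschitz function $g:\R^{n-1}\to\R$. We call $U$ a graph neighborhood. A compact set $G_0$ is a \emph{compact Lipschitz domain} if near each boundary point it coincides with such a subgraph $\{z\le g(y)\}$. By Rademacher's theorem, $z-g(y)$ is differentiable at a.e.\ $\bp\in\partial G_0$, with gradient along the outer unit normal $\bn(\bp)$. At such a point, if $\bx_h=\bp+h\bet+o(h)$ with $\bet\cdot\bn(\bp)\neq0$, then
\begin{equation}\label{eq:side-G}
\bx_h\in G_0\iff\bet\cdot\bn(\bp)<0\qquad\text{for small }h>0 .
\end{equation}
For $V\in\R$, the signed indicator of the interval between $0$ and $V$ is
\[
\chi_V:=\one_{(-\infty,V)}-\one_{(-\infty,0)},\qquad\text{so that}\qquad\int_\R\chi_V(s)\,ds=V .
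\]

\begin{lemma}[Thin layers]\label{lem:layer}
Let $S$ be a Lipschitz hypersurface with a measurable unit normal $\bnu$, and let $f,V:S\to\R$ be measurable. For small $h>0$, let $u_h:\R^n\to\R$ be uniformly bounded measurable functions which vanish outside a common compact set $K$. Assume that
\begin{enumerate}
\item[(i)] there is $M$ such that $u_h(\bx)=0$ whenever $\dist(\bx,S)>Mh$;
\item[(ii)] for a.e.\ $\bp\in S$ and all $\bxi\in\R^n$ with $\bxi\cdot\bnu(\bp)\notin\{0,V(\bp)\}$,
\[
\lim_{h\to0+}u_h(\bp+h\bxi)=f(\bp)\,\chi_{V(\bp)}\big(\bxi\cdot\bnu(\bp)\big).
\]
\end{enumerate}
Then
\[
\lim_{h\to0+}\frac1h\int_{\R^n}u_h\,d\bx=\int_S fV\,dS .
\]
\end{lemma}

\begin{proof}
Choose finitely many continuous functions $\zeta_j$, each compactly supported in a graph neighborhood, whose sum is $1$ near $K\cap S$. By (i), $u_h=\sum_j\zeta_ju_h$ for small $h$. By (ii), $fV=0$ a.e.\ on $S\setminus K$, so $fV=\sum_j\zeta_jfV$ a.e.\ on $S$. The pairs $\zeta_ju_h$, $\zeta_jf$ again satisfy (i) and (ii). We may therefore assume that $K$ lies in one graph neighborhood $U$ and that $f=0$ outside $U$.

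Put $\bp(y)=(y,g(y))$, $Y=\{y:\bp(y)\in U\}$ and $R=(1+\operatorname{Lip}g)M$. If $h$ is small and $u_h(y,z)\ne0$, then $(y,z)$ is within distance $Mh$ of the graph of $g$. Hence $|z-g(y)|\le Rh$ and $y\in Y$. The substitution $z=g(y)+hr$ gives
\[
\frac1h\int_{\R^n}u_h\,d\bx=\int_Y\int_\R u_h\big(\bp(y)+hr\be_n\big)\,dr\,dy .
\]
The integrand is uniformly bounded and vanishes outside the bounded set $Y\times[-R,R]$. Since $|\be_n\cdot\bnu|=(1+|\nabla g|^2)^{-1/2}\neq0$, (ii) applies for a.e.\ $y$ and all but two values of $r$. By dominated convergence, the limit is
\[
\int_Y f\int_\R\chi_V(r\,\be_n\cdot\bnu)\,dr\,dy=\int_Y fV\sqrt{1+|\nabla g|^2}\,dy=\int_SfV\,dS .\qedhere
\]
\end{proof}

\section{The Two-Phase Transport Theorem}\label{sec:RTT}

\begin{theorem}[Boundary form]\label{thm:main}
Let Assumption~\ref{ass} hold, let $t_0\in J$ and $\Sigma_0=\Sigma(t_0)$. Let $G(t)$ emanate at time $t_0$ from a compact Lipschitz domain $G_0\subset\Omega$ with
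\begin{equation}\label{eq:null}
\mathcal H^{n-1}(\partial G_0\cap\Sigma_0)=0 .
\end{equation}
Suppose that $\phi^\pm$ are continuous on $\gr(\overline{\Omega^\pm})$ and have time derivatives in $\gr(\Omega^\pm)$ which extend continuously to $\gr(\overline{\Omega^\pm})$. Then $t\mapsto\int_{G(t)}\phi(t,\bx)\,d\bx$ is differentiable at $t_0$, and \eqref{eq:RTT} holds with all integrands taken at time $t_0$.
\end{theorem}

\noindent
If $\partial G_0$ is of class $C^1$ and transversal to $\Sigma_0$, then $\partial G_0\cap\Sigma_0$ is a submanifold of dimension $n-2$, so \eqref{eq:null} holds. Thus \cite[Theorem~6.1]{BK} is a special case. In the proof, each term of \eqref{eq:RTT} comes from one region: a layer around $\partial G_0$, the layer swept by the interface, and the rest of $G_0$.

\begin{proof}
Let $t_0=0$, and set $\phi=0$ on $\M$. We begin with the right derivative.

\vskip2mm
\emph{Splitting the increment.}
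Fix $[0,\delta]\subset J$ and a compact neighborhood $K\subset\Omega$ of $G_0$. The functions $\phi$ and $\partial_t\phi$ are bounded on $([0,\delta]\times K)\setminus\M$. Let $M$ be the speed bound of Lemma~\ref{lem:traj}(b) for $[0,\delta]$ and $K$. Below, $h\in(0,\delta)$ is small; in particular $G(h)\subset K$. Let
\[
L_h:=G_0\cap\bigcup_{0\le t\le h}\Sigma(t).
\]
This is the projection of the compact set $\M\cap([0,h]\times G_0)$. Hence the sets $L_h$ are compact and decrease to $G_0\cap\Sigma_0$ as $h\to0+$. By connectedness,
\begin{equation}\label{eq:segment}
[0,h]\times\{\bx\}\ \text{ lies in a single phase for every }\bx\in G_0\setminus L_h .
\end{equation}
Define functions on $K$, extended by zero, by
\[
u_h:=(\one_{G(h)}-\one_{G_0})\,\phi(h,\cdot),\qquad
w_h:=\one_{L_h}\big(\phi(h,\cdot)-\phi(0,\cdot)\big).
\]
They are uniformly bounded and, by Lemma~\ref{lem:traj}(c), measurable. We have
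\begin{equation}\label{eq:split}
\begin{aligned}
&\int_{G(h)}\phi(h,\bx)\,d\bx-\int_{G_0}\phi(0,\bx)\,d\bx\\
&\qquad=\int_{\R^n} u_h\,d\bx+\int_{\R^n} w_h\,d\bx+\int_{G_0\setminus L_h}\big(\phi(h,\bx)-\phi(0,\bx)\big)\,d\bx .
\end{aligned}
\end{equation}

\vskip2mm
\emph{Step 1: the boundary layer.}
We apply Lemma~\ref{lem:layer} to $u_h$ with $S=\partial G_0$ and $\bnu=\bn$. Given $h$ and $\bx\in K$, Lemma~\ref{lem:traj}(a) provides a trajectory $\gamma$ with $\gamma(h)=\bx$. Choose it with $\gamma(0)\in G_0$ whenever this is possible. Then
\begin{equation}\label{eq:foot}
\one_{G(h)}(\bx)=\one_{G_0}(\gamma(0)),\qquad |\gamma(t)-\bx|\le Mh\quad\text{for }0\le t\le h .
\end{equation}
This choice is only used pointwise and need not be measurable. If $u_h(\bx)\neq0$, exactly one of $\gamma(0)$ and $\gamma(h)$ lies in $G_0$. So $\gamma$ meets $\partial G_0$ during $[0,h]$, and $\dist(\bx,\partial G_0)\le Mh$. This is (i).

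By \eqref{eq:null}, a.e.\ $\bp\in\partial G_0$ lies off $\Sigma_0$ and satisfies \eqref{eq:side-G}. Fix such a point, put $V=\bv(0,\bp)\cdot\bn(\bp)$, and let $\bxi\cdot\bn(\bp)\notin\{0,V\}$. Let $\gamma_h$ be the trajectory chosen for $\bx_h=\bp+h\bxi$. By \eqref{eq:foot}, the arcs $\{(t,\gamma_h(t)):0\le t\le h\}$ shrink to the point $(0,\bp)$, near which $\hat\bv$ is single-valued and continuous. Therefore
\[
\gamma_h(0)=\bx_h-\int_0^h\bv(t,\gamma_h(t))\,dt=\bp+h\big(\bxi-\bv(0,\bp)\big)+o(h).
\]
Applying \eqref{eq:side-G} to $\gamma_h(0)$ and to $\bx_h$, we find for small $h$ that
\[
\one_{G(h)}(\bx_h)-\one_{G_0}(\bx_h)=\one_{G_0}(\gamma_h(0))-\one_{G_0}(\bx_h)=\chi_V\big(\bxi\cdot\bn(\bp)\big).
\]
Since $\phi(h,\bx_h)\to\phi(0,\bp)$, (ii) holds with $f=\phi(0,\cdot)$. Hence
\begin{equation}\label{eq:lim1}
\frac1h\int_{\R^n} u_h\,d\bx\to\int_{\partial G_0\setminus\Sigma_0}\phi\,\bv\cdot\bn\,dS .
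\end{equation}

\vskip2mm
\emph{Step 2: the interfacial layer.}
We apply Lemma~\ref{lem:layer} to $w_h$ with $S=\Sigma_0$ and $\bnu=\bn_\Sigma$. Cover $\{0\}\times(G_0\cap\Sigma_0)$ by finitely many open space-time boxes, centered on this set, in which $\M$ is a graph $z=\sigma(t,y)$ with $|\partial_t\sigma|\le M'$. By compactness they cover $\M\cap([0,h]\times G_0)$ for small $h$. Every point of $L_h$ then has the form $(y,\sigma(t,y))$ with $0\le t\le h$, and so lies within distance $M'h$ of $(y,\sigma(0,y))\in\Sigma_0$. This is (i).

We check (ii) with $f=-\one_{G_0}\jump{\phi}$ and $V=V_\Sigma$, taken at time $0$. It is trivial for $\bp\in\Sigma_0\setminus G_0$, so by \eqref{eq:null} we may take $\bp\in\Sigma_0$ in the interior of $G_0$. Let $\bx_h=\bp+h\bxi$ with $s:=\bxi\cdot\bn_\Sigma\notin\{0,V\}$. For small $h$ we have $\bx_h\in G_0$. By \eqref{eq:side-Sigma} with $\tau=0$ and $\tau=1$, the phase of $\bx_h$ is given by the sign of $s$ at time $0$, and by the sign of $s-V$ at time $h$. Continuity of $\phi^\pm$ yields
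\[
\phi(h,\bx_h)-\phi(0,\bx_h)\to-\jump{\phi}(0,\bp)\,\chi_V(s).
\]
The factor $\one_{L_h}$ does not alter this limit. This is clear if $\chi_V(s)=0$. Otherwise $\bx_h$ changes phase between the times $0$ and $h$, so $\bx_h\in L_h$ by \eqref{eq:segment}. Thus (ii) holds, and
\begin{equation}\label{eq:lim2}
\frac1h\int_{\R^n} w_h\,d\bx\to-\int_{G_0\cap\Sigma_0}\jump{\phi}\,V_\Sigma\,dS .
\end{equation}

\vskip2mm
\emph{Step 3: the bulk.}
By \eqref{eq:segment} and the mean value theorem, the difference quotients of $\phi$ in time are uniformly bounded on $G_0\setminus L_h$. Each $\bx\in G_0\setminus\Sigma_0$ lies outside $L_h$ for small $h$. Dominated convergence gives
\begin{equation}\label{eq:lim3}
\int_{G_0\setminus L_h}\frac{\phi(h,\bx)-\phi(0,\bx)}{h}\,d\bx\to\int_{G_0\setminus\Sigma_0}\partial_t\phi\,d\bx .
\end{equation}

\vskip2mm
\emph{Conclusion.}
Dividing \eqref{eq:split} by $h$ and using \eqref{eq:lim1}--\eqref{eq:lim3} proves \eqref{eq:RTT} for the right derivative. The data $\Omega^\pm(-t)$, $\Sigma(-t)$, $-\bv^\pm(-t,\bx)$ and $\phi^\pm(-t,\bx)$ satisfy the same hypotheses and have the co-moving set $G(-t)$. For them, each term on the right of \eqref{eq:RTT} has the opposite sign. Hence the left derivative exists and equals the right one.
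\end{proof}

The divergence form \cite[Corollary~6.2]{BK} follows in the same way as in that paper.

\begin{corollary}[Divergence form]
In Theorem~\ref{thm:main}, let $\partial G_0$ be of class $C^1$ and transversal to $\Sigma_0$. Suppose that, at time $t_0$, $\phi^\pm\bv^\pm\in W^{1,1}(U^\pm;\R^n)$, where $U^\pm=G_0^\circ\cap\Omega^\pm(t_0)$. Then, for any field $\bv^\Sigma$ on $\Sigma_0$ with $\bv^\Sigma\cdot\bn_\Sigma=V_\Sigma$,
\[
\Big[\frac{d}{dt}\int_{G(t)}\phi\,d\bx\Big]_{|t=t_0}
=\int_{G_0\setminus\Sigma_0}\big(\partial_t\phi+\Div(\phi\bv)\big)\,d\bx
+\int_{G_0\cap\Sigma_0}\jump{\phi(\bv-\bv^\Sigma)\cdot\bn_\Sigma}\,dS .
\]
\end{corollary}

\begin{proof}
By transversality, $U^\pm$ are bounded open sets with Lipschitz boundary. Their outer normals on $\Sigma_0$ are $\mp\bn_\Sigma$. The fields $\phi^\pm\bv^\pm$ are continuous up to the boundary, so their traces are their boundary values. Adding the Gauss--Green formulas for $W^{1,1}$-fields on $U^+$ and $U^-$ (see \cite[Section~1.5.3]{Grisvard}) gives
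\[
\int_{\partial G_0\setminus\Sigma_0}\phi\,\bv\cdot\bn\,dS
=\int_{G_0\setminus\Sigma_0}\Div(\phi\bv)\,d\bx+\int_{G_0\cap\Sigma_0}\jump{\phi\bv}\cdot\bn_\Sigma\,dS .
\]
Insert this into \eqref{eq:RTT}.
\end{proof}

Finally, condition \eqref{eq:null} cannot be omitted from Theorem~\ref{thm:main}.

\begin{example}
We use the flow of \cite[Example~5.5, case b)]{BK}. Let $\Omega=\R^2$, $\Omega^\pm=\{\pm x_2>0\}$, $\bv^-=(0,1)$ and $\bv^+=(0,2)$. Take $t_0=0$, $\phi\equiv1$ and $G_0=[0,1]\times[-1,0]$, so that one side of $G_0$ lies on the interface. Then $G(t)=[0,1]\times[t-1,2t]$ for $0\le t\le1$, and $G(t)=[0,1]\times[t-1,t]$ for $t\le0$. The area of $G(t)$ has right derivative $1$ and left derivative $0$ at $t=0$.
\end{example}

\end{document}
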